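\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sign}{sign}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
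\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the eigenfunction expansion]{Lévy processes with completely monotone jumps in a half-line: a short proof of the eigenfunction expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Lévy process with completely monotone jumps, Kwaśnicki expanded the transition density in a half-line, and the distribution functions of the supremum and the infimum, in generalised eigenfunctions. We give a short proof of these results under the original hypotheses. The characteristic exponent $f(z)$ is approximated by $z (f(z)/z)^{1 - 1/n}$, for which the spectral measure is found from Cauchy's formula. The expansion is then transferred from exponentials to other test functions by polynomial approximation, and to the constant function by positivity.
\end{abstract}

\maketitle

\section{Introduction}

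\subsection{Motivation}

The sine transform diagonalises the transition operators of Brownian motion killed on leaving $(0, \infty)$. Similar expansions were found for symmetric Lévy processes with completely monotone jumps in~\cite{k11}, and for strictly stable processes in~\cite{kk}. Building on the Wiener--Hopf theory of~\cite{rogers,k13,k19}, Kwaśnicki~\cite{k25} treated non-symmetric processes with completely monotone jumps, to which the spectral theorem does not apply. A counterpart for Toeplitz matrices, which relies on that work, was given by Kwaśnicki and Wszoła~\cite{kw}.

The proof in~\cite{k25} is long. One reason is that its contour of integration, the curve on which the characteristic exponent is real, may touch the imaginary axis, where the exponent is singular. We show that one never has to integrate along such a curve, and we also shorten the two later stages of the argument. This gives all four main theorems of~\cite{k25}. No result of that paper is used in their proofs.

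\subsection{Main results}

Throughout, $X_t$ is a non-deterministic Lévy process with \emph{completely monotone jumps}: its Lévy measure has a density $\nu$ such that $\nu(x)$ and $\nu(-x)$ are completely monotone on $(0, \infty)$. We write $\ol X_t$ and $\ul X_t$ for the supremum and the infimum of the process over $[0, t]$. With $\tau = \inf\{t \ge 0 : X_t \le 0\}$, put
\[
 P_t^+ u(x) = \ex^x[u(X_t); t < \tau] = \int_{(0, \infty)} u(y) p_t^+(x, dy) , \qquad \langle u, v \rangle = \int_0^\infty u(x) v(x) dx ,
\]
and let $e_\xi(x) = e^{-\xi x}$.

The characteristic exponent $f$, given by $\ex^0 e^{i z X_t} = e^{-t f(z)}$, extends holomorphically to $\hp = \{z \in \C : \re z > 0\}$. On the semicircle $|z| = r$, $\re z \ge 0$, there is a point $\zeta(r)$ such that $\im f$ is positive above it and negative below it. Let
\[
 Z_\pm = \{r > 0 : \zeta(r) \ne \pm i r\} , \qquad Z = Z_+ \cap Z_- ,
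\]
and for $r \in Z$ let
\[
 \zeta(r) = a(r) + i b(r) , \qquad \lambda(r) = f(\zeta(r)) , \qquad m(dr) = \tfrac{2}{\pi} |\zeta'(r)| dr .
\]
The generalised eigenfunctions, introduced in Definition~\ref{def:eig}, have the form
\[
 F_\pm(r; x) = e^{\pm b(r) x} \sin(a(r) x + c_\pm(r)) - G_\pm(r; x) ,
\]
with $G_\pm$ completely monotone in $x$. Their Laplace transforms, continued analytically to all $\xi > 0$, are denoted by $\lap F_\pm(r; \xi)$.

The following are Theorems~1.1, 1.2, 1.5 and~1.6 of~\cite{k25}. In them, $\eps \in (0, \tfrac{\pi}{2})$ and $1 < \beta < \tfrac{\pi}{2} / (\tfrac{\pi}{2} - \eps)$. We say that a function $B(r) \ge 0$ satisfies the \emph{growth condition} if for every $t > 0$ there is a constant $C$ such that
\begin{equation}\label{eq:growth}
 \int_Z e^{s B(r) - t \lambda(r)} m(dr) \le e^{C (1 + s)^\beta} \qquad \text{for all $s > 0$.}
\end{equation}

\begin{theorem}\label{thm:extrema}
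Let $\delta \in [0, \tfrac{\pi}{2})$ and $\varrho > 0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\max\{b(r), 0\}$ satisfies the growth condition, and
\[
 \limsup_{r \to \infty} \Arg \zeta(r) < \tfrac{\pi}{2} - \eps , \qquad \sup_{0 < r < \varrho} \Arg f(-i e^{i \delta} r) < 0 ,
\]
then for $t, y > 0$,
\begin{equation}\label{eq:sup}
 \pr^0(\ol X_t < y) = \int_Z e^{-t \lambda(r)} F_+(r; y) \lap F_-(r; 0^+) m(dr) .
\end{equation}
\item If $\max\{-b(r), 0\}$ satisfies the growth condition, and
\begin{equation}\label{eq:inf:a}
 \liminf_{r \to \infty} \Arg \zeta(r) > -\tfrac{\pi}{2} + \eps , \qquad \inf_{0 < r < \varrho} \Arg f(i e^{-i \delta} r) > 0 ,
\end{equation}
then for $t, x > 0$,
\begin{equation}\label{eq:inf}
 \pr^0(\ul X_t > -x) = \int_Z e^{-t \lambda(r)} \lap F_+(r; 0^+) F_-(r; x) m(dr) .
\end{equation}
\end{enumerate}
\end{theorem}

When $\delta = 0$, the conditions refer to the boundary values of $\Arg f$ from within $\hp$, which exist almost everywhere.

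\begin{theorem}\label{thm:heat}
If $|b(r)|$ satisfies the growth condition and
\begin{equation}\label{eq:sector}
 \limsup_{r \to \infty} \lvert\Arg \zeta(r)\rvert < \tfrac{\pi}{2} - \eps ,
\end{equation}
then for all $t, x > 0$ the measure $p_t^+(x, dy)$ has the density
\begin{equation}\label{eq:heat}
 p_t^+(x, y) = \int_Z e^{-t \lambda(r)} F_+(r; y) F_-(r; x) m(dr) ,
\end{equation}
which is jointly continuous in $x, y > 0$.
\end{theorem}

Both results come from the next one, which needs no additional assumptions on $X_t$.

\begin{theorem}\label{thm:laplace}
For $t \ge 0$, $\xi \in Z_+$ and $\eta \in Z_-$,
\begin{equation}\label{eq:laplace}
 \langle e_\eta, P_t^+ e_\xi \rangle = \int_Z e^{-t \lambda(r)} \lap F_+(r; \xi) \lap F_-(r; \eta) m(dr) .
\end{equation}
\end{theorem}

Let $\U$ consist of the functions $u$ that are holomorphic in the sector $\lvert\Arg y\rvert < \tfrac{\pi}{2} - \eps$, real on $(0, \infty)$, and bounded in this sector by $C_1 e^{-C_2 |y| \log(1 + |y|)}$ for some $C_1, C_2 > 0$.

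\begin{theorem}\label{thm:spectral}
If~\eqref{eq:sector} holds, then for $t \ge 0$ and $u, v \in \U$,
\begin{equation}\label{eq:spectral}
 \langle v, P_t^+ u \rangle = \int_Z e^{-t \lambda(r)} \langle F_+(r; \cdot), u \rangle \langle F_-(r; \cdot), v \rangle m(dr) .
\end{equation}
\end{theorem}

All the above integrals converge absolutely.

\begin{remark}\label{rem:zero}
In~\cite{k25} the first two theorems are printed with $t \ge 0$, although the proofs are for $t > 0$. At $t = 0$ the integrals diverge in general; see Section~\ref{sec:ex}. If the integral in~\eqref{eq:sup} or~\eqref{eq:inf} does converge at $t = 0$, possibly as an improper integral at infinity, then the formula extends to $t = 0$ by Abel's theorem and right-continuity of paths. The measure $p_0^+(x, dy)$ has no density, and the substitute for~\eqref{eq:heat} at $t = 0$ is~\eqref{eq:spectral}.
\end{remark}

\subsection{Idea of the proof}

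By the Wiener--Hopf factorisation, Theorem~\ref{thm:laplace} amounts to finding the representing measure of a certain Stieltjes function. Suppose first that $f$ is \emph{balanced}, that is, $\sup_r \lvert\Arg \zeta(r)\rvert < \tfrac{\pi}{2}$. Then the measure is obtained from Cauchy's formula along the curve $\zeta(r)$. This part is a condensed form of an argument in the preprint~\cite{k13}, which goes back to~\cite{kmr} in the symmetric case. To our knowledge, the following three steps are new.

First, $f_n(z) = z (f(z)/z)^{1 - 1/n}$ is balanced for every $f$. The densities of the corresponding measures have a common bound, so the general case follows by dominated convergence. This replaces the Hölder estimates for $\zeta$ and $\lambda^{-1}$ and the singular contour integrals of~\cite[Sections~3.2, 3.3 and~4.3]{k25}. It also makes the main theorem of~\cite{k19} unnecessary.

Second, functions in $\U$ are limits of linear combinations of real exponentials, by Mergelyan's theorem. Hence Theorem~\ref{thm:spectral} follows directly from Theorem~\ref{thm:laplace}. There is no need to continue~\eqref{eq:laplace} to complex $\xi, \eta$ and to invert the transforms along contours, as in~\cite[Section~5.1]{k25}.

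Third, the integrand in~\eqref{eq:laplace} is positive. Therefore this formula itself controls the contribution of small $r$ in the limit $\xi \to 0^+$ which gives Theorem~\ref{thm:extrema}. This replaces the power-type estimates of Wiener--Hopf factors in~\cite[Section~3.4]{k25}.

We keep the definition of the eigenfunctions from~\cite{k25}, as well as the use of the test functions $\exp(-\xi y^\beta)$. The class $\U$ originates in~\cite{kk}. Apart from textbook material, we quote only Propositions~\ref{prop:wh}, \ref{prop:spine} and~\ref{prop:fluct}, all of which are also taken as known in~\cite{k25}.

Sections~\ref{sec:pre} and~\ref{sec:rogers} collect the tools. Theorem~\ref{thm:laplace} is proved in Section~\ref{sec:time} and the other theorems in Section~\ref{sec:space}. Section~\ref{sec:ex} contains two examples.

\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, $\Arg$, $\log$ and powers denote principal branches. The letter $C$ stands for positive constants which may change from line to line.

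\subsection{Complete Bernstein and Stieltjes functions}

We recall some facts from~\cite[Chapters~6 and~7]{ssv}. A \emph{complete Bernstein function} is a function
\begin{equation}\label{eq:cbf}
 k(\xi) = k_0 + k_1 \xi + \int_{(0, \infty)} \frac{\xi}{\xi + s} \, \mu(ds) , \qquad \xi \in \C \setminus (-\infty, 0] ,
\end{equation}
where $k_0, k_1 \ge 0$, $\mu \ge 0$ and $\int (1 + s)^{-1} \mu(ds) < \infty$. It tends to $k(0) := k_0$ as $\xi \to 0$ along any ray in its domain. If $k$ is non-zero, then it is positive and non-decreasing on $(0, \infty)$, it has no zeros, and $0 \le \Arg k(\xi) \le \Arg \xi$ when $\im \xi > 0$. Moreover,
\[
 \log \frac{k(\xi)}{k(1)} = \frac{1}{\pi} \int_0^\infty \biggl(\frac{1}{1 + s} - \frac{1}{\xi + s}\biggr) \varphi(s) ds ,
\]
where $\varphi(s) = \lim_{y \to 0^+} \Arg k(-s + i y) \in [0, \pi]$ for almost every $s > 0$. In particular,
\begin{equation}\label{eq:cbf:zero}
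 k(0) = 0 \quad \text{if and only if} \quad \int_0^1 \frac{\varphi(s)}{s} \, ds = \infty .
\end{equation}

We use Stieltjes inversion in the following form. Let $\Psi$ be holomorphic in $\C \setminus (-\infty, 0]$, with $\im \Psi \le 0$ in the upper half-plane and $0 \le \Psi(\sigma) \le C / (1 + \sigma)$ for $\sigma > 0$. If the vertical limit $\Psi(-s + i 0)$ exists and is finite for \emph{every} $s > 0$, then
\begin{equation}\label{eq:stieltjes}
 \Psi(\sigma) = -\frac{1}{\pi} \int_0^\infty \frac{\im \Psi(-s + i 0)}{\sigma + s} \, ds .
\end{equation}
Indeed, $\Psi$ is a Stieltjes function, and the bound on $(0, \infty)$ gives $\Psi(\sigma) = \int_{(0, \infty)} (\sigma + s)^{-1} \mu(ds)$ with $\mu \ge 0$. The Poisson integral of $\mu$ is $-\tfrac{1}{\pi} \im \Psi(-s + i y)$. As $y \to 0^+$, it tends to the density of $\mu$ almost everywhere, and to infinity almost everywhere with respect to the singular part of $\mu$. The singular part therefore vanishes.

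\subsection{Lévy processes}

The next lemma removes exceptional sets of starting points.

\begin{lemma}\label{lem:cont}
Let $u \ge 0$ be bounded and continuous on $[0, \infty)$. If $P_t^+ u$ agrees almost everywhere on $(0, \infty)$ with a continuous function $q$, then for every $x > 0$,
\[
 P_t^+ u(x) = \ex^0[u(x + X_t); \ul X_t > -x] = q(x) .
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:sandwich}
 \ex^0[u(x + X_t); \ul X_t > -x] \le P_t^+ u(x) \le \ex^0[u(x + X_t); \ul X_t \ge -x] .
\end{equation}
The two bounds differ for at most countably many $x$, so both equal $q$ almost everywhere. The lower one is left-continuous in $x$ and the upper one is right-continuous. Hence both equal $q$ everywhere.
\end{proof}

\section{Rogers functions}\label{sec:rogers}

\subsection{Definition and known properties}

A \emph{Rogers function} is a holomorphic function $g$ on $\hp$ with $\re(g(z)/z) \ge 0$. We extend it to the left half-plane by $g(-\ol z) = \ol{g(z)}$. A non-zero Rogers function takes no values in $(-\infty, 0]$. We call $g$ \emph{proper} if $g(0^+) = 0$ and $\re(g(z)/z) > 0$ in $\hp$.

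\begin{proposition}[{\cite{rogers}; \cite[Theorems~3.3 and~5.1]{k19}}]\label{prop:wh}
The characteristic exponent of $X_t$ extends to a proper Rogers function. Every non-zero Rogers function can be written as $g(z) = g^+(-i z) g^-(i z)$ with complete Bernstein functions $g^\pm$. These are unique up to multiplication by reciprocal positive constants.
\end{proposition}

The arguments of the two factors have opposite signs, so
\begin{equation}\label{eq:logwh}
 \log g(z) = \log g^+(-i z) + \log g^-(i z) , \qquad z \notin i \R .
\end{equation}

\begin{proposition}[{\cite[Theorems~4.2 and~4.3]{k19}}]\label{prop:spine}
For a proper Rogers function $f$ there is a continuous function $\zeta$ on $(0, \infty)$ such that $|\zeta(r)| = r$, $\re \zeta(r) \ge 0$ and
\begin{equation}\label{eq:sign}
 \sign \im f(z) = \sign(\Arg z - \Arg \zeta(|z|)) , \qquad z \in \hp .
\end{equation}
It is smooth on $Z = \{r : \zeta(r) \in \hp\}$, and $\zeta(Z)$ is the \emph{spine} $\Gamma = \{z \in \hp : f(z) \in (0, \infty)\}$. The part of $\Gamma$ in an annulus $r \le |z| \le 2 r$ has length at most $C r$. The function $\lambda = f \circ \zeta$ has positive derivative on $Z$. It extends to a continuous, strictly increasing function on $(0, \infty)$, with $\lambda(0^+) = 0$ and $\lambda(\infty) = \lim_{x \to \infty} |f(x)|$.
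\end{proposition}

Summing the length bound over dyadic annuli, we get
\begin{equation}\label{eq:length}
 \int_Z (1 + r)^{-2} m(dr) < \infty .
\end{equation}

\subsection{The Baxter--Donsker formula}

Let $g$ be a non-zero Rogers function and $p(z) = g(z)/z$. The Schwarz--Pick lemma gives $|p'(z)| \le \re p(z) / \re z$, and hence $|g'(z) / g(z)| \le 2 / \re z$. Integrating along the unit circle and then along a ray, we obtain
\begin{equation}\label{eq:harnack}
 \lvert\log g(z) - \log g(1)\rvert \le C \bigl(1 + \bigl|\log |z|\bigr|\bigr) \qquad \text{when } \lvert\Arg z\rvert \le \theta < \tfrac{\pi}{2} ,
\end{equation}
where $C$ depends only on $\theta$. If $k$ is a non-zero complete Bernstein function, then $k(z^2)$ is a Rogers function. Thus $\log k(\xi)$ also grows at most logarithmically at $0$ and $\infty$ in the sector $\lvert\Arg \xi\rvert \le 2 \theta$.

Fix $\xi, \eta > 0$, and define
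\[
 W(g) = W_{\xi, \eta}(g) = g^+(\xi) g^-(\eta) , \qquad K(z) = \frac{1}{2 \pi i} \biggl(\frac{1}{z - i \xi} - \frac{1}{z + i \eta}\biggr) .
\]
Let $\Gamma$ be the spine of a balanced proper Rogers function; an example is $\Gamma = (0, \infty)$. The curve $\Gamma^\star$ formed by $\Gamma$, the point $0$ and the reflection of $\Gamma$ in $i \R$ is simple. We orient it from the left half-plane to the right one. It has a domain $D^+$ containing $i \xi$ on its left, and a domain $D^-$ containing $-i \eta$ on its right.

Suppose that $\ell^\pm$ are holomorphic in $D^\pm$ and continuous up to the boundary, except at finitely many points of $\Gamma^\star \cup \{\infty\}$, where they grow at most logarithmically. Then
\begin{equation}\label{eq:cauchy}
 \int_{\Gamma^\star} K(z) (\ell^+(z) + \ell^-(z)) dz = \ell^+(i \xi) + \ell^-(-i \eta) .
\end{equation}
This is the residue theorem in $D^+$ and in $D^-$, with the exceptional points cut off by circular arcs. Since $K(z) = O(|z|^{-2})$, the arcs contribute nothing in the limit, and the integral converges absolutely by the length bound. In particular, $K$ has integral $1$. By~\eqref{eq:logwh} we also get a version of the formula of Baxter and Donsker~\cite{bd}: for every non-zero Rogers function $g$,
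\begin{equation}\label{eq:bd}
 \log W(g) = \int_{\Gamma^\star} K(z) \log g(z) dz .
\end{equation}

\begin{lemma}\label{lem:w}
Let $g$ and $g_n$ be non-zero Rogers functions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $z_0 \in \hp$ we have $C^{-1} |g(z_0)| \le W(g) \le C |g(z_0)|$, where $C$ depends only on $z_0, \xi, \eta$.
\item If $g_n \to g$ almost everywhere on $(0, \infty)$, then $W(g_n) \to W(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:harnack}, $\bigl|\log g(x) - \log |g(z_0)|\bigr| \le C \bigl(1 + \bigl|\log |x|\bigr|\bigr)$ for real $x \ne 0$, with $C$ independent of $g$. Now~\eqref{eq:bd} with $\Gamma^\star = \R$ gives~(a). For~(b), take for $z_0$ a point of convergence and use dominated convergence in~\eqref{eq:bd}.
\end{proof}

\subsection{Difference quotients}

The following lemma appears in~\cite{k13} and in~\cite[Proposition~3.16]{k25}, and it is closely related to the factorisation of generalised Nevanlinna functions in~\cite{dlls}. We derive it from the Schwarz--Pick lemma.

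\begin{lemma}\label{lem:quot}
If $f$ is a proper Rogers function and $\zeta \in \Gamma$, then
\begin{equation}\label{eq:quot}
 h_\zeta(z) = \frac{(z - \zeta)(z + \ol\zeta)}{f(z) - f(\zeta)}
\end{equation}
is a non-zero Rogers function. In particular, $h_\zeta(\zeta) f'(\zeta) = 2 \re \zeta$.
\end{lemma}

\begin{proof}
Write $\zeta = a + i b$ and $s = f(\zeta) > 0$. The function $\phi = \phi(z) = s z / f(z)$ maps $\hp$ into itself and fixes $\zeta$, and it is not the identity. Substituting $f = s z / \phi$ in~\eqref{eq:quot} gives
\[
 \frac{s h_\zeta(z)}{z} = \frac{|\zeta|^2}{z} + i b + \frac{(z - i b)(\phi - i b) - a^2}{z - \phi} \, .
\]
The real part of the last term is
\[
 \frac{|z - \zeta|^2 \re \phi - |\phi - \zeta|^2 \re z}{|z - \phi|^2} \, ,
\]
and it is non-negative by the Schwarz--Pick lemma. So the meromorphic function $h_\zeta(z) / z$ has non-negative real part in $\hp$, and consequently it has no poles there.
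\end{proof}

\section{Inversion of the Laplace transform in time}\label{sec:time}

\subsection{The resolvent}

For $\sigma > 0$, let $f_\sigma = \sigma + f$. This is again a Rogers function, and $f_\sigma^+(0) f_\sigma^-(0) = \sigma$. In this notation, the classical Wiener--Hopf factorisation reads as follows.

\begin{proposition}[{\cite[Theorem~6.15]{kyp}; \cite{rogers}; \cite[Sections~2 and~6]{k19}}]\label{prop:fluct}
Let $T$ be an exponential time with rate $\sigma$, independent of the process. Under $\pr^0$ the variables $X_T - \ul X_T$ and $\ul X_T$ are independent, and for $\xi, \eta > 0$,
\[
 \ex^0 e^{-\xi (X_T - \ul X_T)} = \frac{f_\sigma^+(0)}{f_\sigma^+(\xi)} \, , \qquad \ex^0 e^{\eta \ul X_T} = \frac{f_\sigma^-(0)}{f_\sigma^-(\eta)} \, .
\]
\end{proposition}

By~\eqref{eq:sandwich} and Fubini's theorem,
\begin{equation}\label{eq:path}
 \langle e_\eta, P_t^+ e_\xi \rangle = \ex^0 \int_{-\ul X_t}^\infty e^{-\eta x - \xi (x + X_t)} dx = \frac{\ex^0 e^{-\xi (X_t - \ul X_t) + \eta \ul X_t}}{\xi + \eta} \, ,
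\end{equation}
and therefore
\begin{equation}\label{eq:resolvent}
 \int_0^\infty e^{-\sigma t} \langle e_\eta, P_t^+ e_\xi \rangle dt = \frac{1}{(\xi + \eta) W(f_\sigma)} \, .
\end{equation}

\subsection{The spectral measure}

The next result is the core of the paper.

\begin{proposition}\label{prop:main}
Let $f$ be a proper Rogers function, $\xi \in Z_+$ and $\eta \in Z_-$. Put
\[
 w(s) = \frac{1}{\pi} \, \frac{W(h_\zeta) \re \zeta}{|\zeta - i \xi|^2 |\zeta + i \eta|^2} \qquad \text{if $s = f(\zeta)$ with $\zeta \in \Gamma$,}
\]
and $w(s) = 0$ for all other $s > 0$. Then for $\sigma > 0$,
\begin{equation}\label{eq:main}
 \frac{1}{(\xi + \eta) W(f_\sigma)} = \int_0^\infty \frac{w(s)}{\sigma + s} \, ds .
\end{equation}
\end{proposition}

\begin{proof}
In the first two steps we assume that $f$ is balanced and $\lambda(\infty) = \infty$. Then $f$ maps $\Gamma$ bijectively onto $(0, \infty)$.

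\smallskip

\emph{Step 1.} By~\eqref{eq:harnack}, the function
\[
 L(\sigma) = \int_{\Gamma^\star} K(z) \log(\sigma + f(z)) dz
\]
is holomorphic in $\C \setminus (-\infty, 0]$. For $\sigma > 0$, formula~\eqref{eq:bd} and Lemma~\ref{lem:w}(a) give $e^{-L(\sigma)} = 1 / W(f_\sigma) \le C / (1 + \sigma)$.

Let $\psi(r) = \Arg(\zeta(r) + i \eta) - \Arg(\zeta(r) - i \xi)$ be the angle at which the segment $[-i \eta, i \xi]$ is seen from $\zeta(r)$. Thus $0 < \psi < \pi$ and $\psi(0^+) = \pi$. Since $K(-\ol z) = \ol{K(z)}$, the two halves of $\Gamma^\star$ together contribute the weight $2 \re(K(\zeta(r)) \zeta'(r)) = -\psi'(r) / \pi$. For $\im \sigma > 0$, integration by parts yields
\[
 \im L(\sigma) = -\frac{1}{\pi} \int_0^\infty \psi'(r) \Arg(\sigma + \lambda(r)) dr = \int_0^\infty \frac{\pi - \psi(r)}{\pi} \, \frac{\im \sigma}{|\sigma + \lambda(r)|^2} \, \lambda'(r) dr .
\]
This lies in $[0, \pi]$, so $\im e^{-L} \le 0$ in the upper half-plane.

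\smallskip

\emph{Step 2.} Fix $\zeta \in \Gamma$, and let $s = f(\zeta)$ and $h = h_\zeta$. Since $\lambda' > 0$, the function $\log |f - s|$ has only logarithmic singularities on $\Gamma^\star$. By dominated convergence,
\[
 L(-s + i 0) = \int_{\Gamma^\star} K(z) \ell(z) dz , \qquad \ell(z) = \log |f(z) - s| + i \pi \mathbf{1}_{\{|z| < |\zeta|\}} .
\]
Choose branches of $\log(z - \zeta)$ in $D^+$ and of $\log(z + \ol\zeta)$ in $D^-$, and set
\[
 \ell^+(z) = \log(z - \zeta) - \log h^+(-i z) , \qquad \ell^-(z) = \log(z + \ol\zeta) - \log h^-(i z) .
\]
By~\eqref{eq:quot}, the difference $\ell - \ell^+ - \ell^-$ takes values in $2 \pi i \mathbb{Z}$ on $\Gamma^\star \setminus \{-\ol\zeta, 0, \zeta\}$, and it is continuous there. We check that it has no jump as $z$ passes these three points.

A small detour around $-\ol\zeta$ within $D^-$ is an anticlockwise half-turn, so $\im \ell^-$ increases by $\pi$ there, and so does $\im \ell$. A small detour around $\zeta$ within $D^+$ is a clockwise half-turn, so $\im \ell^+$ decreases by $\pi$ there, and so does $\im \ell$. At $0$ there is no jump by~\eqref{eq:logwh}, because $h(z)$ tends to $|\zeta|^2 / s > 0$ from both sides.

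The difference is thus constant, and~\eqref{eq:cauchy} gives
\[
 e^{-L(-s + i 0)} = e^{-\ell^+(i \xi) - \ell^-(-i \eta)} = \frac{W(h)}{(i \xi - \zeta)(\ol\zeta - i \eta)} \, .
\]
The denominator has imaginary part $(\xi + \eta) \re \zeta$. Hence $-\tfrac{1}{\pi} \im e^{-L(-s + i 0)} = (\xi + \eta) w(s)$, and~\eqref{eq:main} follows from~\eqref{eq:stieltjes} with $\Psi = e^{-L}$.

\smallskip

\emph{Step 3.} For a general $f$ and $n \ge 2$, define
\[
 f_n(z) = z (f(z) / z)^{1 - 1/n} .
\]
These are proper Rogers functions, and they converge to $f$ locally uniformly in $\hp$. We have $\lvert\Arg f_n(z) - \Arg z\rvert \le (1 - \tfrac{1}{n}) \tfrac{\pi}{2}$, so $f_n$ is balanced by~\eqref{eq:sign}. Also, $|f_n(x)| = x^{1/n} |f(x)|^{1 - 1/n} \to \infty$ as $x \to \infty$. By Steps~1 and~2, formula~\eqref{eq:main} holds for $f_n$ and the corresponding density $w_n$. The left-hand sides converge by Lemma~\ref{lem:w}(b), and it remains to pass to the limit on the right.

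Since $\xi \in Z_+$, there is a point $z_0 = \xi e^{i \alpha} \in \hp$ with $\im f(z_0) > 0$. Then $\im f_n(r e^{i \alpha}) > 0$ for all large $n$ and all $r$ in a fixed neighbourhood of $\xi$. By~\eqref{eq:sign}, the spines of these $f_n$ avoid a fixed neighbourhood of $i \xi$. In the same way they avoid a fixed neighbourhood of $-i \eta$.

For $s > 0$, let $z_n \in \hp$ be the unique solution of $f_n(z_n) = s$, and let $h_n$ be the quotient~\eqref{eq:quot} formed from $f_n$ and $z_n$. By the previous paragraph and Lemma~\ref{lem:w}(a), for large $n$ we have
\[
 \frac{1}{|z_n - i \xi|^2 |z_n + i \eta|^2} \le \frac{C}{(1 + |z_n|)^4} \, , \qquad W(h_n) \le \frac{C (1 + |z_n|)^2}{|f_n(z_0) - s|} \le \frac{C (1 + |z_n|)^2}{1 + s} \, ,
\]
with constants independent of $n$ and $s$. Therefore
\begin{equation}\label{eq:dominate}
 0 \le w_n(s) \le \frac{C}{1 + s} \, \frac{\re z_n}{(1 + |z_n|)^2} \le \frac{C}{1 + s} \, .
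\end{equation}

If $s = f(\zeta)$ with $\zeta \in \Gamma$, then $z_n \to \zeta$ by Hurwitz's theorem. Hence $h_n \to h_\zeta$ in $\hp \setminus \{\zeta\}$, and $w_n(s) \to w(s)$ by Lemma~\ref{lem:w}(b). For any other $s > 0$ the sequence $z_n$ has no accumulation point in $\hp$, so the middle bound in~\eqref{eq:dominate} shows that $w_n(s) \to 0 = w(s)$. Dominated convergence completes the proof.
\end{proof}

\subsection{Generalised eigenfunctions}

The density $w$ is a product of two Laplace transforms. The decomposition~\eqref{eq:eig:lap} which identifies them is taken from~\cite[Proposition~3.18]{k25}; a special case is in~\cite{k11}.

\begin{lemma}\label{lem:eig}
Let $k$ be a non-zero complete Bernstein function, let $\omega \in \C$ with $a = \im \omega > 0$, and let $c = \Arg k(\omega)$. There is a completely monotone function $G$ such that for $\xi > 0$,
\begin{equation}\label{eq:eig:lap}
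 \im \frac{e^{i c}}{\xi - \omega} - \lap G(\xi) = \frac{a}{|k(\omega)|} \, \frac{k(\xi)}{|\xi - \omega|^2} \, .
\end{equation}
This expression is the analytically continued Laplace transform $\lap F(\xi)$ of the function $F(x) = \im e^{i c + \omega x} - G(x)$. For all $x, \xi > 0$,
\begin{gather}
 \lap F(\xi) \ge 0 , \qquad \lap G(\xi) \ge 0 , \qquad \lap F(\xi) + \lap G(\xi) \le |\xi - \omega|^{-1} , \label{eq:eig:1} \\
 |F(x)| \le 2 e^{x \max\{\re \omega, 0\}} , \label{eq:eig:2} \\
 |F(x)| \le \xi^{-1} |\xi - \omega|^2 e^{(\xi + 2 |\omega|) x} \lap F(\xi) . \label{eq:eig:3}
\end{gather}
\end{lemma}

\begin{proof}
Partial fractions, applied to each term of~\eqref{eq:cbf}, give
\[
 \frac{a k(\xi)}{|\xi - \omega|^2} = \im \frac{k(\omega)}{\xi - \omega} - \int_{(0, \infty)} \frac{a s}{|\omega + s|^2} \, \frac{\mu(ds)}{\xi + s} \, .
\]
This is~\eqref{eq:eig:lap} with $G(x) = |k(\omega)|^{-1} \int a s |\omega + s|^{-2} e^{-s x} \mu(ds)$, and~\eqref{eq:eig:1} follows at once. Consequently $0 \le G(x) \le G(0^+) = \lim_{\xi \to \infty} \xi \lap G(\xi) \le 1$, which proves~\eqref{eq:eig:2}.

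Next, $k(\xi) / \xi^2$ is the Laplace transform of the non-negative, non-decreasing function
\[
 V(x) = k_0 x + k_1 + \int_{(0, \infty)} \frac{1 - e^{-s x}}{s} \, \mu(ds) ,
\]
so $V(x) \le e^{\xi x} k(\xi) / \xi$. For large $\xi$, the function $\xi / (\xi - \omega)$ is the Laplace transform of the complex measure $\gamma = \delta_0 + \omega e^{\omega x} dx$, whose variation on $[0, x]$ is at most $e^{|\omega| x}$. Comparing Laplace transforms, we see that $F = a |k(\omega)|^{-1} V * \gamma * \ol\gamma$. Thus $|F(x)| \le a |k(\omega)|^{-1} V(x) e^{2 |\omega| x}$, and~\eqref{eq:eig:3} follows.
\end{proof}

\begin{definition}\label{def:eig}
For $r \in Z$, let $h = h_{\zeta(r)}$ and $\omega_\pm(r) = \pm b(r) + i a(r)$. We denote by $F_\pm(r; x)$, $G_\pm(r; x)$ and $c_\pm(r)$ the objects given by Lemma~\ref{lem:eig} for $k = h^\pm$ and $\omega = \omega_\pm(r)$.
\end{definition}

These are the functions of~\cite[Definition~4.5]{k25}. Note that $|\omega_\pm(r)| = r$, and $|\xi - \omega_\pm(r)| = |\zeta(r) \mp i \xi|$ for real $\xi$.

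\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
Let $r \in Z$, $\zeta = \zeta(r)$ and $h = h_\zeta$. Since $-i \zeta = \ol{\omega_+}$ and $i \zeta = \omega_-$, Lemma~\ref{lem:quot} gives
\[
 \lambda'(r) = |f'(\zeta)| \, |\zeta'(r)| = \frac{2 a(r) |\zeta'(r)|}{|h^+(\omega_+)| \, |h^-(\omega_-)|} \, .
\]
By~\eqref{eq:eig:lap}, $w(\lambda(r)) \lambda'(r) dr = \lap F_+(r; \xi) \lap F_-(r; \eta) m(dr)$, and so~\eqref{eq:main} becomes
\begin{equation}\label{eq:res:eig}
 \frac{1}{(\xi + \eta) f_\sigma^+(\xi) f_\sigma^-(\eta)} = \int_Z \frac{\lap F_+(r; \xi) \lap F_-(r; \eta)}{\sigma + \lambda(r)} \, m(dr) .
\end{equation}
In view of~\eqref{eq:resolvent}, the two sides of~\eqref{eq:laplace} have the same Laplace transform in $t$. Both are right-continuous on $[0, \infty)$, the left one by~\eqref{eq:path} and the right one by monotone convergence. Hence they are equal for every $t \ge 0$.
\end{proof}

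\section{Inversion of the Laplace transforms in space}\label{sec:space}

\subsection{Transition densities}

For a finite real linear combination $g = \sum_j \alpha_j e_{\xi_j}$, write $\Pi_\pm g(r) = \sum_j \alpha_j \lap F_\pm(r; \xi_j)$.

\begin{lemma}\label{lem:approx}
Fix a sign, suppose that $\limsup_{r \to \infty} (\pm \Arg \zeta(r)) < \tfrac{\pi}{2} - \eps$, and let $u \in \U$. There are constants $p, C > 0$ and finite real linear combinations $u_n$ of the functions $e_\xi$, $\xi \in Z_\pm$, such that for $y > 0$ and $r \in Z$,
\begin{align*}
 u_n(y) & \to u(y) , & |u_n(y)| & \le C e^{-p y} , \\
 \Pi_\pm u_n(r) & \to \langle F_\pm(r; \cdot), u \rangle , & |\Pi_\pm u_n(r)| & \le C / (1 + r) .
\end{align*}
\end{lemma}

\begin{proof}
Choose $\theta \in (0, \tfrac{\pi}{2} - \eps)$ greater than the upper limit in the hypothesis. Since $\Arg \omega_\pm(r) = \tfrac{\pi}{2} \mp \Arg \zeta(r)$, for large $r$ the number $\theta + \Arg \omega_\pm(r)$ stays in a compact subset of $(\tfrac{\pi}{2}, \tfrac{3 \pi}{2})$. Hence, with a small $\kappa > 0$ and a large $p$, we have $[p, \infty) \subseteq Z_\pm$ and
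\begin{equation}\label{eq:decay}
 \re\bigl(e^{i \theta} (p - \omega_\pm(r))\bigr) \ge \kappa (1 + r) \qquad \text{for all $r \in Z$.}
\end{equation}

Let $S$ be the closed sector $\lvert\Arg y\rvert \le \theta$, and let $\mathcal{A}$ be the uniform closure on $S$ of the real algebra spanned by $e_\xi$, $\xi \ge 0$. The map $\xi \mapsto e_\xi$ is bounded and continuous from $(0, \infty)$ to $\mathcal{A}$, so $\mathcal{A}$ contains
\[
 \frac{1}{1 + y} = \int_0^\infty e^{-\xi} e_\xi(y) d\xi .
\]
This function maps $S \cup \{\infty\}$ onto a closed lens. By Mergelyan's theorem~\cite[Theorem~20.5]{rudin}, a continuous function on the lens which is holomorphic in its interior is a uniform limit of polynomials. If it is real on the real axis, then by symmetry the coefficients can be taken real. So $\mathcal{A}$ contains every function which is continuous on $S \cup \{\infty\}$, holomorphic inside $S$ and real on $(0, \infty)$.

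The function $U(y) = e^{p y} u(y)$ is bounded on $S \setminus \{0\}$ and tends to zero at infinity. Thus $U(y + \tfrac{1}{n})$ belongs to $\mathcal{A}$, and it is within $\tfrac{1}{n}$ of a finite real combination $U_n$ of exponentials. Put $u_n = e_p U_n$. Then
\begin{equation}\label{eq:un}
 u_n(y) \to u(y) \quad \text{and} \quad |u_n(y)| \le C e^{-p \re y} \qquad \text{for $y \in S \setminus \{0\}$.}
\end{equation}

Now consider the expression
\begin{equation}\label{eq:pi}
 \im \int_{[0, e^{i \theta} \infty)} e^{i c_\pm(r) + \omega_\pm(r) y} g(y) dy - \int_0^\infty G_\pm(r; y) g(y) dy .
\end{equation}
For $g = e_\xi$ with $\xi \ge p$ it equals $\lap F_\pm(r; \xi)$, by~\eqref{eq:eig:lap} and~\eqref{eq:decay}. So for $g = u_n$ it equals $\Pi_\pm u_n(r)$. For $g = u$ it equals $\langle F_\pm(r; \cdot), u \rangle$, because $u$ decays faster than any exponential and the ray can be rotated to $[0, \infty)$. By~\eqref{eq:decay} and~\eqref{eq:un}, dominated convergence applies to both integrals in~\eqref{eq:pi}. Together with~\eqref{eq:eig:1}, the same bounds give
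\[
 |\Pi_\pm u_n(r)| \le \frac{C}{\kappa (1 + r)} + C \lap G_\pm(r; p) \le \frac{2 C}{\kappa (1 + r)} \, . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Apply Lemma~\ref{lem:approx} to $u$ with the upper sign and to $v$ with the lower sign. By Theorem~\ref{thm:laplace},
\[
 \langle v_n, P_t^+ u_n \rangle = \int_Z e^{-t \lambda(r)} \Pi_+ u_n(r) \Pi_- v_n(r) m(dr) .
\]
Let $n \to \infty$. Dominated convergence applies to both sides, to the right one by~\eqref{eq:length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Fix $t > 0$, and let $q(x, y)$ be the right-hand side of~\eqref{eq:heat}. By~\eqref{eq:eig:2}, its integrand is bounded by $4 e^{(x + y) |b(r)| - t \lambda(r)}$. The growth condition shows that $q$ is continuous, and that the integral of the absolute value is at most $C e^{M (x^\beta + y^\beta)}$ for some $M > 0$.

Since $\beta > 1$ and $\beta (\tfrac{\pi}{2} - \eps) < \tfrac{\pi}{2}$, the functions $e^{-\xi y^\beta}$ with $\xi > 0$ belong to $\U$. For $\xi, \eta > M$, Theorem~\ref{thm:spectral} and Fubini's theorem give
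\[
 \int_0^\infty \int_{(0, \infty)} e^{-\eta x^\beta - \xi y^\beta} p_t^+(x, dy) dx = \int_0^\infty \int_0^\infty e^{-\eta x^\beta - \xi y^\beta} q(x, y) dy dx .
\]
These are Laplace transforms in the variables $x^\beta$ and $y^\beta$, so $p_t^+(x, dy) dx = q(x, y) dy dx$. Thus, for every continuous $u \ge 0$ with compact support in $(0, \infty)$, we have $P_t^+ u(x) = \int q(x, y) u(y) dy$ for almost all $x$. By Lemma~\ref{lem:cont}, this holds for all $x > 0$.
\end{proof}

\subsection{Infimum functional}

The second condition in~\eqref{eq:inf:a} is used only through the following lemma.

\begin{lemma}\label{lem:zero}
The second condition in~\eqref{eq:inf:a} implies that $f^-(0) = 0$. If $f^-(0) = 0$, then $Z_+$ contains arbitrarily small numbers.
\end{lemma}

\begin{proof}
By~\eqref{eq:logwh}, $\Arg f(z) \le \Arg f^-(i z)$ in $\hp$. If $f^-(0) > 0$, then $\Arg f^-(i z) \to 0$ as $z \to 0$ along any ray in $\hp$. This proves the first claim for $\delta > 0$.

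Let $\varphi$ be the function in~\eqref{eq:cbf:zero} for $k = f^-$. Since $f^+(s) > 0$ for $s > 0$, formula~\eqref{eq:logwh} shows that $\varphi(s)$ is the boundary value of $\Arg f$ at $i s$. The case $\delta = 0$ now follows from~\eqref{eq:cbf:zero}.

Finally, if $Z_+$ does not meet $(0, R)$, then $\im f < 0$ in $\{z \in \hp : |z| < R\}$ by~\eqref{eq:sign}. Hence $\varphi = 0$ almost everywhere on $(0, R)$, and $f^-(0) > 0$ by~\eqref{eq:cbf:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extrema}]
Passing from $X_t$ to $-X_t$ replaces $f(z)$ by $\ol{f(\ol z)}$ and $\zeta$ by $\ol\zeta$, and it interchanges $F_+$ and $F_-$. It is therefore enough to prove~(b). Fix $t > 0$.

\smallskip

\emph{Step 1.} Let $\xi \in Z_+$. By~\eqref{eq:eig:1} and the continuity of $\zeta$,
\begin{equation}\label{eq:lf}
 0 \le \lap F_+(r; \xi) \le \frac{1}{|\zeta(r) - i \xi|} \le \frac{C(\xi)}{1 + r} \, .
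\end{equation}
So the proof of Theorem~\ref{thm:spectral} works with $u_n = e_\xi$ kept fixed, and it then needs only the first condition in~\eqref{eq:inf:a}. It shows that for $v \in \U$,
\[
 \langle v, P_t^+ e_\xi \rangle = \int_Z e^{-t \lambda(r)} \lap F_+(r; \xi) \langle F_-(r; \cdot), v \rangle m(dr) .
\]
We claim that for every $x > 0$,
\begin{equation}\label{eq:half}
 \ex^0[e^{-\xi (x + X_t)}; \ul X_t > -x] = \int_Z e^{-t \lambda(r)} \lap F_+(r; \xi) F_-(r; x) m(dr) .
\end{equation}
By~\eqref{eq:eig:2}, \eqref{eq:lf} and the growth condition, the right-hand side is continuous in $x$, and the integral of the absolute value is at most $C e^{M x^\beta}$ for some $M > 0$. Take $v(x) = e^{-\eta x^\beta}$ with $\eta > M$. Fubini's theorem and uniqueness of the Laplace transform show that the right-hand side of~\eqref{eq:half} equals $P_t^+ e_\xi(x)$ almost everywhere. The claim follows by Lemma~\ref{lem:cont}.

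\smallskip

\emph{Step 2.} Fix $x > 0$ and $\eta \in Z_-$; every large $\eta$ will do. Let $0 < R \le 1$ and $\sigma = \lambda(R)$. For $r \in Z \cap (0, R)$ we have $2 \sigma / (\sigma + \lambda(r)) \ge 1$. By~\eqref{eq:eig:3} we also have $|F_-(r; x)| \le C \lap F_-(r; \eta)$, where $C$ depends only on $x$ and $\eta$. The integrand in~\eqref{eq:res:eig} is non-negative, and $\sigma = f_\sigma^+(0) f_\sigma^-(0) \le f_\sigma^+(\xi) f_\sigma^-(0)$. Therefore, for every $\xi \in Z_+$,
\begin{equation}\label{eq:tight}
 \int_{Z \cap (0, R)} \lap F_+(r; \xi) |F_-(r; x)| m(dr) \le \frac{2 C \sigma}{(\xi + \eta) f_\sigma^+(\xi) f_\sigma^-(\eta)} \le \frac{2 C}{\eta} \, \frac{f_\sigma^-(0)}{f_\sigma^-(\eta)} \, .
\end{equation}
The last bound does not depend on $\xi$. As $R \to 0^+$ we have $\sigma \to 0^+$, and for any $\eta' > 0$ Lemma~\ref{lem:w}(b) gives
\[
 \frac{f_\sigma^-(0)}{f_\sigma^-(\eta)} \le \frac{f_\sigma^-(\eta')}{f_\sigma^-(\eta)} = \frac{W_{1, \eta'}(f_\sigma)}{W_{1, \eta}(f_\sigma)} \to \frac{f^-(\eta')}{f^-(\eta)} \, .
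\]
By Lemma~\ref{lem:zero}, the limit is arbitrarily small for small $\eta'$. So the last bound in~\eqref{eq:tight} tends to zero with $R$.

\smallskip

\emph{Step 3.} Let $\xi \to 0^+$ along a sequence in $Z_+$, as we may by Lemma~\ref{lem:zero}. The left-hand side of~\eqref{eq:half} tends to $\pr^0(\ul X_t > -x)$. For $r \ge R \ge 2 \xi$ we have $\lap F_+(r; \xi) \le 2 / r$ by~\eqref{eq:lf}, so dominated convergence applies to the integral over $Z \cap [R, \infty)$. The integral over $Z \cap (0, R)$ is bounded by~\eqref{eq:tight}, and by Fatou's lemma the same bound holds with $\xi = 0^+$. Letting $R \to 0^+$, we obtain~\eqref{eq:inf}.
\end{proof}

\begin{remark}
The proof gives~\eqref{eq:inf} with the second condition in~\eqref{eq:inf:a} weakened to $f^-(0) = 0$. It also allows $m(dr)$ to be replaced by $(1 + r)^{-1} m(dr)$ in~\eqref{eq:growth}, as in~\cite[Section~5.2]{k25}. Some condition near zero is needed: the right-hand side of~\eqref{eq:inf} tends to zero as $t \to \infty$, so the formula fails when $X_t$ drifts to $+\infty$.
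\end{remark}

\section{Examples}\label{sec:ex}

Many processes that satisfy the hypotheses are described in~\cite[Section~6]{k25}. We use two of them to illustrate the restrictions on $\xi$ and $t$.

\subsection{Brownian motion with drift}

Let $f(z) = \tfrac{1}{2} z^2 - i b z$ with $b \ge 0$. Then $Z = Z_+ = (b, \infty)$, $h_\zeta = 2$ and $F_\pm(r; x) = e^{\pm b x} \sin(x \sqrt{r^2 - b^2})$, while
\[
 W(f_\sigma) = \tfrac{1}{2} \bigl(\xi - b + \sqrt{b^2 + 2 \sigma}\bigr) \bigl(\eta + b + \sqrt{b^2 + 2 \sigma}\bigr) .
\]
For $0 < \xi < b$, the function $1 / W(f_\sigma)$ has a pole at a negative $\sigma$, so its representing measure has an atom. Thus the hypothesis $\xi \in Z_+$, which led to~\eqref{eq:dominate}, cannot be dropped from Proposition~\ref{prop:main}. For $b = 0$ and $t = 0$, the integral in~\eqref{eq:heat} is $\tfrac{2}{\pi} \int_0^\infty \sin(r x) \sin(r y) dr$, which diverges.

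\subsection{Strictly stable processes}

Let $f(z) = (e^{-i \vartheta} z)^\alpha$, where $\tfrac{3}{2} < \alpha < 2$ and $0 < \vartheta \le \tfrac{2 - \alpha}{\alpha} \tfrac{\pi}{2}$. Theorem~\ref{thm:extrema}(a) applies, and $\zeta(r) = r e^{i \vartheta}$. By scaling, $F_+(r; y) = F_+(1; r y)$, and $\lap F_-(r; 0^+)$ is a positive multiple of $1 / r$. At $t = 0$ the integrand in~\eqref{eq:sup} therefore oscillates with amplitude of order $e^{r y \sin \vartheta} / r$, and the integral diverges, as stated in Remark~\ref{rem:zero}.

\end{document}
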